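\documentclass[oneside]{amsart}
\usepackage{amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Higher-order elliptic systems: short proofs]{Short proofs of the gradient estimates and the existence of the fundamental solution for higher-order elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Barton and Duffy on the Caccioppoli--Meyers inequality and the fundamental solution for elliptic systems of order $2m$ with critical lower order terms. The fundamental solution is obtained directly as the integral kernel of the inverse operator, which is Hilbert--Schmidt away from the diagonal.
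\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The theory of the operator $-\Div A\nabla$ with bounded measurable coefficients has been carried over to operators of higher order \cite{Cam80,AQ00,Bar16} and to operators with unbounded lower order terms \cite{DHM18,BHLMP22}. Barton and Duffy \cite{BD23} treated both extensions at once. They studied systems
\begin{equation}\label{eq:L}
Lu=\sum_{\mathfrak a\le|\alpha|\le m}\ \sum_{\mathfrak b\le|\beta|\le m}(-1)^{|\alpha|}\partial^\alpha(A_{\alpha\beta}\,\partial^\beta u)
\end{equation}
in $\R^d$, $d\ge2$. Here $m\ge1$ and $0\le\mathfrak a,\mathfrak b\le m$ are integers, $u$ takes values in $\CC^N$, and the $A_{\alpha\beta}$ are measurable complex $N\times N$ matrices. The associated form is
\[
B(u,v)=\sum_{\alpha,\beta}\int A_{\alpha\beta}\,\partial^\beta u\cdot\overline{\partial^\alpha v}.
\]

We make the same two assumptions as \cite{BD23}. The first is the G\aa rding inequality: for some $\lambda>0$,
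\begin{equation}\label{eq:garding}
\re B(\varphi,\varphi)\ge\lambda\|\nabla^m\varphi\|_{L^2(\R^d)}^2\qquad\text{for all }\varphi\in C_c^\infty(\R^d;\CC^N).
\end{equation}
The second is that, either for $n=d$ or for $n=d-1$,
\begin{equation}\label{eq:size}
\mathfrak a,\mathfrak b>m-\frac n2,\qquad
\esssup_{t\in\R^{d-n}}\|A_{\alpha\beta}(\,\cdot\,,t)\|_{L^{n/(2m-|\alpha|-|\beta|)}(\R^n)}\le\Lambda .
\end{equation}
We read $n/0$ as $\infty$, and the variable $t$ is absent if $n=d$. The two values of $n$ give the Lebesgue and the Bochner conditions of \cite{BD23}. We call $m$, $d$, $N$, $\lambda$, $\Lambda$ the structural constants.

For an exponent $p$, define $p_\alpha$ and $p^\beta$ by
\[
\frac1{p_\alpha}=\frac1p-\frac{m-|\alpha|}d,\qquad \frac1{p^\beta}=\frac1p+\frac{m-|\beta|}d .
\]
The space $Y^{m,p}$ consists of the locally integrable $u$ such that $\partial^\alpha u\in L^{p_\alpha}(\R^d)$ for $m-d/p<|\alpha|\le m$, taken modulo polynomials of degree at most $m-d/p$. Our exponents lie in the interval
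\[
I=\{p:|1/p-1/2|<\varepsilon\},
\]
where $\varepsilon>0$ is given by Lemma~\ref{lem:invert} and depends only on the structural constants.

The purpose of this paper is to prove the two main theorems of \cite{BD23}, those stated in its introduction, by a much shorter argument. We use no result from that paper. The tools are the Sobolev, Morrey and Poincar\'e inequalities, the $L^p$ boundedness of the Riesz transforms, the Riesz--Thorin theorem, and elementary functional analysis.

\subsection{The inequalities of Caccioppoli and Meyers}

Caccioppoli's inequality controls the gradient of a solution in $L^2$, and Meyers \cite{Mey63} raised the exponent above~$2$. Higher order versions appear in \cite{Cam80,AQ00,Bar16}, and second order versions with critical lower order terms in \cite{BHLMP22}. To state the result for \eqref{eq:L}, put
\[
\|Lu\|_{Y^{-m,p}(\Omega)}=\sup\{|B(u,\varphi)|:\varphi\in C_c^\infty(\Omega),\ \|\nabla^m\varphi\|_{L^{p'}(\Omega)}\le1\}.
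\]

\begin{theorem}\label{thm:meyers}
Assume \eqref{eq:garding} and \eqref{eq:size}. Let $p,\mu\in I$ and $0<q\le\infty$, and let $j,\varpi$ be integers with $0\le j\le m$ and $0\le\varpi\le\min(j,\mathfrak b)$. If $Q$ is a cube of side length $r$, $1<\theta\le2$, and $u\in W^{m,\mu}(\theta Q)$, then
\begin{multline*}
r^{j-m}\|\nabla^ju\|_{L^p(Q)}\\
\le\frac{C}{(\theta-1)^\kappa}\Bigl(\|Lu\|_{Y^{-m,p}(\theta Q)}+r^{d/p-d/q+\varpi-m}\|\nabla^\varpi u\|_{L^q(\theta Q\setminus Q)}\Bigr).
\end{multline*}
The constants $C$ and $\kappa$ depend only on $p$, $q$ and the structural constants.
\end{theorem}

In \cite{BD23} this is proved for $p\ge2$, with the further restriction that $q\ge2$ or $\varpi\ge1$ when $p=2$. Our proof needs neither restriction. An example in \cite{BD23} shows that the condition $\varpi\le\mathfrak b$ cannot be dropped.

As in \cite[Section~3.1]{BHLMP22} and \cite{BD23}, we change exponents by cutting off a solution and inverting $L$ on the whole space. We shorten this scheme in three ways. The coefficients are estimated once, in Lemma~\ref{lem:mult}, so that no mixed norms appear afterwards. One commutator bound then serves for both inequalities. Finally, a single absorption argument removes the intermediate derivatives and lowers the exponent to~$q$; the latter idea goes back to \cite[Section~9]{FS72}. For invertibility we use a Neumann series, following \cite{Mey63,Gro89}, in place of \v{S}ne\u{\i}berg's theorem.

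\subsection{The fundamental solution}

A fundamental solution is an integral kernel for $L^{-1}$. Since elements of $Y^{m,p}$ may be defined only modulo polynomials, only certain derivatives of the kernel are canonical. Call a pair of multiindices $(\alpha,\beta)$ \emph{admissible} if $|\alpha|$ and $|\beta|$ lie in $[m-d/2,m]$ and are not both equal to $m-d/2$.

\begin{theorem}\label{thm:fund}
Assume \eqref{eq:garding} and \eqref{eq:size}. There is a locally integrable function $E^L:\R^d\times\R^d\to\CC^{N\times N}$ such that, for every admissible $(\alpha,\beta)$, the derivative $\partial_X^\alpha\partial_Y^\beta E^L(X,Y)$ is given off the diagonal by a function $K_{\alpha\beta}=K^L_{\alpha\beta}$, and the following statements hold.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $Q$ and $\Gamma$ are cubes of side length $r$ with $2Q\cap\Gamma=\emptyset$, then
\begin{equation}\label{eq:L2}
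\int_\Gamma\int_Q|K_{\alpha\beta}(X,Y)|^2\,dX\,dY\le Cr^{4m-2|\alpha|-2|\beta|}.
\end{equation}
If moreover $p\in I$, and either $p<2$ or $|\alpha|>m-d/2$, then
\begin{equation}\label{eq:mixed}
\int_\Gamma\Bigl(\int_Q|K_{\alpha\beta}(X,Y)|^{p_\alpha}\,dX\Bigr)^{2/p_\alpha}dY\le Cr^{2m-d+2d/p-2|\beta|}.
\end{equation}
Here $C$ depends only on the structural constants and, in \eqref{eq:mixed}, on~$p$.

\item $K^L_{\alpha\beta}(X,Y)=K^{L^*}_{\beta\alpha}(Y,X)^*$ almost everywhere.

\item Let $p\in I$, let $m-d/p'<|\beta|\le m$, and let $F\in L^{p^\beta}(\R^d;\CC^N)$ have compact support. There is a unique $u\in Y^{m,p}$ with
\[
B(u,\varphi)=\int F\cdot\overline{\partial^\beta\varphi}\qquad\text{for all }\varphi\in Y^{m,p'}.
\]
If $m-d/p<|\alpha|\le m$, then
\begin{equation}\label{eq:rep}
\partial^\alpha u(X)=\int K_{\alpha\beta}(X,Y)F(Y)\,dY,
\end{equation}
with absolute convergence, for almost every $X\notin\supp F$. If $|\alpha|+|\beta|<2m$, this holds for almost every $X\in\R^d$.

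\item These properties determine $E^L$ up to the addition of a function $P$ such that $\partial_X^\alpha\partial_Y^\beta P=0$ off the diagonal for all admissible $(\alpha,\beta)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The cubes in \cite{BD23} satisfy $\Gamma\subset8Q\setminus4Q$, which is a special case of~(a). Apart from renaming variables, we have corrected two misprints in the arXiv statement, in agreement with the proofs given there. The term $-2|\alpha|$ in the exponent of $|Q|$ in the mixed norm bound should be divided by~$d$. Also, $Y^{m,q}$ and $Y^{m,q'}$ should be interchanged in the last sentence; that $q$ is our~$p'$.
\end{remark}

The idea of the proof is as follows. If $F$ is supported away from a cube, then $L^{-1}F$ solves the homogeneous equation in that cube. Restricting solutions to a smaller cube is a Hilbert--Schmidt operation (Lemma~\ref{lem:HS}), and a Hilbert--Schmidt operator has a square integrable kernel. This yields all the functions $K_{\alpha\beta}$ and their bounds at once, in every dimension and order.

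\subsubsection{Other approaches}

The constructions in \cite{GW82,HK07,DHM18} rely on local H\"older continuity of solutions, which can fail for \eqref{eq:L}. Two constructions that avoid this assumption proceed by raising the order of the operator.

In \cite{Bar16,BD23}, $L$ is replaced by $\Delta^ML\Delta^M$, whose inverse can be applied to a Dirac mass normalized by polynomial interpolation. Mixed derivatives are then produced by mollification and weak compactness, shown to be independent of the normalization, and transferred back to~$L$. Conlon, Giunti and Otto \cite{CGO17} treat symmetric second order systems without lower order terms. They add a small elliptic term of high order, prove uniform bounds, and pass to a weak limit. We need no auxiliary elliptic operator, no mollification of the kernel and no weak limit, and we prove the estimates before choosing any global normalization.

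The closest antecedent of Lemma~\ref{lem:HS} is a lemma of Bella, Giunti and Otto on ensembles of solutions \cite[Lemma~4]{BGO17}. It is essentially the second order case in another language, and variants of it supply the uniform bounds in \cite{CGO17}. Our proof of Lemma~\ref{lem:HS} alternates the Poincar\'e and Caccioppoli inequalities, as Bebendorf and Hackbusch \cite{BH03} did to approximate a given Green function by kernels of low rank; see also \cite{CM97,Kle10}. The dyadic summation near the diagonal, and the use of exponents on both sides of $2$ in even dimensions, follow \cite{BD23}.

\subsection{Outline}

Section~\ref{sec:defs} fixes notation, and Section~\ref{sec:sobolev} contains three preliminary inequalities. We prove the Caccioppoli inequality in Section~\ref{sec:cacc} and invert $L$ in Section~\ref{sec:invert}. Theorem~\ref{thm:meyers} is proved in Section~\ref{sec:Lp} and Theorem~\ref{thm:fund} in Section~\ref{sec:fund}.

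\section{Definitions}\label{sec:defs}

\subsection{Notation}

Cubes are open, and $\theta Q$ is the dilate of $Q$ by $\theta$ about its center. The positive constants $C$ and $\kappa$ may change from line to line; they depend only on the structural constants and the exponents in use. We write $\|\cdot\|_p$ and $\|\cdot\|_{k,p}$ for the norms of $L^p(\R^d)$ and $W^{k,p}(\R^d)$, and $\D=C_c^\infty(\R^d;\CC^N)$. The bracket $\langle f,g\rangle$ denotes $\int f\cdot\overline g$ and its extensions to dual pairs. Matrices carry the Euclidean norm.

Let $I_0=\{p:|1/p-1/2|\le1/(4d)\}$. We will have $I\subset I_0$. If $p\in I_0$, then $|d/p-d/2|\le1/4$, and so for integers $k$,
\begin{equation}\label{eq:integer}
k>m-d/p\quad\Longleftrightarrow\quad k>m-d/2,\ \text{ or }\ k=m-d/2\text{ and }p<2.
\end{equation}
In particular $\mathfrak a,\mathfrak b>m-d/p$.

\subsection{Function spaces}

Let $p\in I_0$. With the norm $\|\nabla^mu\|_p$, the space $Y^{m,p}$ is a Banach space in which $\D$ is dense, and
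\[
\|\partial^\alpha u\|_{p_\alpha}\le C\|\nabla^mu\|_p\qquad\text{for }m-d/p<|\alpha|\le m.
\]
These standard facts follow from Sobolev's inequality and the density of test functions in homogeneous Sobolev spaces; see \cite{HK95}. We let $Y^{-m,p}$ be the antidual of $Y^{m,p'}$, regarded as a space of distributions.

Given a cube $R$, each element of $Y^{m,p}$ has exactly one representative with $\int_R\partial^\gamma u=0$ for all $|\gamma|\le m-d/p$. We call it \emph{normalized on $R$}. It depends linearly on the element, and the inequalities of H\"older, Poincar\'e and Sobolev give
\begin{equation}\label{eq:normal}
\|u\|_{L^2(R)}+\|u\|_{W^{m,p}(R)}\le C_R\|\nabla^mu\|_p ,
\end{equation}
where $C_R$ depends also on the side length of~$R$.

\subsection{Elliptic operators}

We define $L$ by $\langle Lu,\varphi\rangle=B(u,\varphi)$; the integrals converge by Lemma~\ref{lem:mult} below. Thus $Lu=0$ in $\Omega$ means that $B(u,\varphi)=0$ for all $\varphi\in C_c^\infty(\Omega)$. The adjoint $L^*$ has the form $\overline{B(v,u)}$ and satisfies the same hypotheses, with $\mathfrak a$ and $\mathfrak b$ interchanged.

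The hypotheses are also preserved, with the same constants, when $A_{\alpha\beta}(X)$ is replaced by $r^{2m-|\alpha|-|\beta|}A_{\alpha\beta}(X_0+rX)$. The powers of $r$ in both theorems are those dictated by this change of variables, so it suffices to prove the estimates for unit cubes.

\section{Consequences of the Sobolev and Poincar\'e inequalities}\label{sec:sobolev}

The first lemma is the only place where we use the norm bound in \eqref{eq:size}.

\begin{lemma}\label{lem:mult}
If $p\in I_0$, $f\in W^{m-|\beta|,p}(\R^d)$ and $g\in W^{m-|\alpha|,p'}(\R^d)$, then
\[
\int|A_{\alpha\beta}|\,|f|\,|g|\le C\|\nabla^{m-|\beta|}f\|_p\,\|\nabla^{m-|\alpha|}g\|_{p'}.
\]
\end{lemma}

\begin{proof}
By density and Fatou's lemma we may take $f$ and $g$ to be test functions. The integers $k=m-|\beta|$ and $l=m-|\alpha|$ are at most $(n-1)/2$, so $k<n/p$ and $l<n/p'$. On each slice $\R^n\times\{t\}$, apply H\"older's inequality with
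\[
\frac{k+l}n+\Bigl(\frac1p-\frac kn\Bigr)+\Bigl(\frac1{p'}-\frac ln\Bigr)=1,
\]
and then Sobolev's inequality in $\R^n$. The integral over the slice is at most
\[
C\Lambda\,\|\nabla^kf(\,\cdot\,,t)\|_{L^p(\R^n)}\|\nabla^lg(\,\cdot\,,t)\|_{L^{p'}(\R^n)}.
\]
If $n=d-1$, finish with H\"older's inequality in~$t$.
\end{proof}

By density and Fatou's lemma again, the integrals defining $B$ converge absolutely on $Y^{m,p}\times Y^{m,p'}$, and $L:Y^{m,p}\to Y^{-m,p}$ is bounded for $p\in I_0$. The inequality \eqref{eq:garding} extends to $Y^{m,2}$.

For a real function $\chi\in C_c^\infty(\R^d)$, define the commutator
\[
B_\chi(u,v)=B(\chi u,v)-B(u,\chi v).
\]

\begin{lemma}\label{lem:comm}
The value $B_\chi(u,v)$ depends only on $u$ and $v$ near $\supp\nabla\chi$. If $p,s\in I_0$, $u\in W^{m,s}\cap W^{m-1,p}$ and $v\in W^{m,s'}\cap W^{m,p'}$, then
\[
|B_\chi(u,v)|\le C\|\chi\|_{C^m}\bigl(\|u\|_{m-1,p}\|v\|_{m,p'}+\|u\|_{m,s}\|v\|_{m-1,s'}\bigr).
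\]
\end{lemma}

\begin{proof}
Expand by the Leibniz rule. The terms in which $\chi$ is not differentiated cancel. Each remaining integrand is supported in $\supp\nabla\chi$ and is bounded by $C\|\chi\|_{C^m}$ times either
\[
|A_{\alpha\beta}|\,|\partial^\gamma u|\,|\partial^\alpha v|\quad(|\gamma|<|\beta|)\qquad\text{or}\qquad|A_{\alpha\beta}|\,|\partial^\beta u|\,|\partial^\gamma v|\quad(|\gamma|<|\alpha|).
\]
Apply Lemma~\ref{lem:mult}, with exponent $p$ in the first case and $s$ in the second.
\end{proof}

Given a unit cube $Q$ and $1<\theta\le2$, put $\rho=\theta-1$ and define the annuli
\[
S_t=\bigl(1+\tfrac\rho2+\tfrac{t\rho}5\bigr)Q\setminus\overline{\bigl(1+\tfrac\rho2-\tfrac{t\rho}5\bigr)Q},\qquad0<t\le2.
\]
They have compact closure in $\theta Q\setminus\overline Q$. If $t<\tau$, the distance from $S_t$ to the complement of $S_\tau$ is $\rho(\tau-t)/10$.

\begin{lemma}\label{lem:poincare}
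Let $1\le t\le2$, $0\le\varpi\le m$ and $u\in W^{\varpi,1}(S_t)$. If $\int_{S_1}\partial^\gamma u=0$ for all $|\gamma|<\varpi$, then $\|u\|_{L^1(S_t)}\le C\rho^{-\kappa}\|\nabla^\varpi u\|_{L^1(S_t)}$.
\end{lemma}

\begin{proof}
By induction it suffices to treat $\varpi=1$. Since $d\ge2$, the Lipschitz domain $2Q\setminus\overline Q$ is connected and so supports a Poincar\'e inequality. A radial map with bi-Lipschitz constant at most $C/\rho$ carries it onto $S_t$. Hence $\|u-c\|_{L^1(S_t)}\le C\rho^{-\kappa}\|\nabla u\|_{L^1(S_t)}$ for some constant~$c$. Finally,
\[
|c|\,|S_t|\le C|c|\,|S_1|=C\Bigl|\int_{S_1}(u-c)\Bigr|\le C\|u-c\|_{L^1(S_t)}.\qedhere
\]
\end{proof}

\section{The Caccioppoli inequality}\label{sec:cacc}

\begin{lemma}\label{lem:cacc}
Let $Q$ be a unit cube, $0<q\le1$ and $0\le\varpi\le m$. Suppose that $u\in W^{m,2}_\loc(\theta Q)$, that $Lu=0$ in $\theta Q$, and that $\int_{S_1}\partial^\gamma u=0$ for all $|\gamma|<\varpi$. Then
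\[
\|u\|_{W^{m,2}(S_1)}\le C\rho^{-\kappa}\|\nabla^\varpi u\|_{L^q(\theta Q\setminus Q)}.
\]
\end{lemma}

\begin{proof}
Put $\Phi(t)=\|u\|_{W^{m,2}(S_t)}$ and $Z=\|\nabla^\varpi u\|_{L^q(\theta Q\setminus Q)}$. Let $1\le t<\tau\le2$ and $h=\rho(\tau-t)$. Choose $\chi,\eta\in C_c^\infty(S_\tau)$ with values in $[0,1]$ and $C^m$ norms at most $Ch^{-m}$, such that $\chi=1$ on $S_t$ and $\eta=1$ near $\supp\chi$. Set $v=\eta u$, so that $\|v\|_{m,2}\le Ch^{-m}\Phi(\tau)$.

Since $B(v,\chi^2v)=B(u,\chi^2u)=0$, we have $B(\chi v,\chi v)=B_\chi(v,\chi v)$. Poincar\'e's inequality, \eqref{eq:garding} and Lemma~\ref{lem:comm} with $p=s=2$ give
\[
\Phi(t)^2\le\|\chi v\|_{m,2}^2\le C|B_\chi(v,\chi v)|\le Ch^{-\kappa}\|v\|_{m,2}\|v\|_{m-1,2}.
\]
Let $a=1/(m+d)$. By H\"older's inequality for the Fourier transform and the bound $\|\widehat v\|_\infty\le C\|v\|_1$,
\[
\|v\|_{m-1,2}\le C\|v\|_{H^m}^{1-a}\|v\|_{H^{-d}}^a\le C\|v\|_{m,2}^{1-a}\|v\|_1^a .
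\]
Let $b=q/(2-q)$. By Lemma~\ref{lem:poincare} and H\"older's inequality between $L^q$ and $L^2$,
\[
\|v\|_1\le C\rho^{-\kappa}\|\nabla^\varpi u\|_{L^1(S_\tau)}\le C\rho^{-\kappa}\Phi(\tau)^{1-b}Z^b .
\]
Combining the three displays, we obtain, with $\nu=ab/2$ and a value of $\kappa$ that we now fix,
\[
\Phi(t)\le C\bigl(\rho(\tau-t)\bigr)^{-\kappa}\,\Phi(\tau)^{1-\nu}Z^\nu .
\]
The number $M=\sup_{1\le t<2}(2-t)^{\kappa/\nu}\Phi(t)$ is finite, because $\Phi(2)<\infty$. Take $\tau=(t+2)/2$ and multiply by $(2-t)^{\kappa/\nu}$. This gives $M\le C\rho^{-\kappa}M^{1-\nu}Z^\nu$, and so $\Phi(1)\le M\le C\rho^{-\kappa/\nu}Z$.
\end{proof}

\section{Invertibility of $L$}\label{sec:invert}

\begin{lemma}\label{lem:invert}
There is an $\varepsilon\in(0,1/(4d))$, depending only on the structural constants, such that for $p\in I$ the operator $L:Y^{m,p}\to Y^{-m,p}$ has an inverse $L_p^{-1}$ of norm at most~$C$. For $f\in Y^{-m,p}$ and $g\in Y^{-m,p'}$, the number
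\[
[f,g]=\langle L_p^{-1}f,g\rangle
\]
is the same for all $p\in I$ for which it is defined.
\end{lemma}

\begin{proof}
Let $\mathcal S_0$ be the space of Schwartz functions whose Fourier transform vanishes near the origin. For $p\in I_0$ it is dense in $L^p$ and in $Y^{m,p}$, as one sees by removing the low frequencies of a test function. The operator $J=(-\Delta)^{-m/2}$ is a bijection of $\mathcal S_0$, and $\|\nabla^mJf\|_p$ is comparable to $\|f\|_p$ because the Riesz transforms are bounded \cite{Ste70}. So $J$ extends to an isomorphism $L^p\to Y^{m,p}$, and $J^*:Y^{-m,p}\to L^p$ is an isomorphism too. Each $f\in Y^{-m,p}$ is a tempered distribution, and $J^*f$ is determined by its action on $\mathcal S_0$. Hence $J^*f$ does not depend on~$p$.

The operator $M=J^*LJ$ is thus bounded on $L^p$, consistently for $p\in I_0$. By \eqref{eq:garding}, $\re\langle Mf,f\rangle\ge c\|f\|_2^2$ with $c>0$. Let $C_0$ bound the norm of $M$ on $L^2$, and put $t=c/C_0^2$. Then
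\[
\|1-tM\|_{L^2\to L^2}^2\le1-2tc+t^2C_0^2=1-c^2/C_0^2<1.
\]
Interpolate between $2$ and the endpoints of $I_0$ by the Riesz--Thorin theorem. If $\varepsilon$ is small, we get $\|1-tM\|_{L^p\to L^p}\le c'<1$ for all $p\in I$. Therefore $M^{-1}=t\sum_{k\ge0}(1-tM)^k$ on each of these spaces. It follows that $L_p^{-1}=JM^{-1}J^*$, and that $[f,g]=\langle M^{-1}J^*f,J^*g\rangle$ is independent of~$p$.
\end{proof}

We record two consequences. Taking $g=(-\partial)^\alpha H$ with $H\in\D$ and $|\alpha|=m$, we see that
\begin{equation}\label{eq:compat}
\nabla^mL_p^{-1}f=\nabla^mL_s^{-1}f\qquad\text{if }p,s\in I\text{ and }f\in Y^{-m,p}\cap Y^{-m,s}.
\end{equation}
Also, writing $[\,\cdot\,,\cdot\,]_*$ for the bracket associated with $L^*$,
\begin{equation}\label{eq:adjoint}
[f,g]=B\bigl(L_p^{-1}f,(L^*)_{p'}^{-1}g\bigr)=\overline{[g,f]_*}.
\end{equation}

\section{$L^p$ bounds on solutions}\label{sec:Lp}

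\begin{lemma}\label{lem:change}
Let $p,s\in I$, let $Q$ be a unit cube, and let $u\in W^{m,s}_\loc(\theta Q)$ satisfy $Lu=0$ in $\theta Q$. Let $\chi,\eta\in C_c^\infty(\theta Q)$ be real, with $\eta=1$ near $\supp\nabla\chi$. Then $\chi u\in W^{m,p}$ and
\[
\|\chi u\|_{m,p}\le C\|\chi\|_{C^m}\|\eta u\|_{m,s}.
\]
\end{lemma}

\begin{proof}
Let $\varphi\in\D$, regarded as an element of $Y^{m,p'}$. Multiply its representative normalized on $3Q$ by a fixed function in $C_c^\infty(3Q)$ that equals $1$ on $2Q$, and call the result~$\psi$. By \eqref{eq:normal}, $\|\psi\|_{m,p'}\le C\|\nabla^m\varphi\|_{p'}$. On $2Q$, the difference $\varphi-\psi$ is a polynomial of degree less than~$\mathfrak a$. Since $B(u,\chi\psi)=0$, it follows that
\[
B(\chi u,\varphi)=B(\chi u,\psi)=B_\chi(u,\psi)=B_\chi(\eta u,\psi).
\]
Because $|1/p-1/s|<1/d$, the Sobolev embedding on $3Q$ gives
\[
\|\eta u\|_{m-1,p}\le C\|\eta u\|_{m,s},\qquad\|\psi\|_{m-1,s'}\le C\|\psi\|_{m,p'}.
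\]
So by Lemma~\ref{lem:comm}, $f=L(\chi u)$ lies in $Y^{-m,p}$, with norm at most $C\|\chi\|_{C^m}\|\eta u\|_{m,s}$. As $\chi u=L_s^{-1}f$, formula \eqref{eq:compat} shows that $\nabla^m(\chi u)=\nabla^mL_p^{-1}f$. Lemma~\ref{lem:invert} and Poincar\'e's inequality finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meyers}]
We may assume that $Q$ is a unit cube, that $Lu$ has finite norm, and, by H\"older's inequality, that $q\le1$. By the Hahn--Banach theorem, the restriction of $Lu$ to $C_c^\infty(\theta Q)$ extends to some $f\in Y^{-m,p}$ with the same norm. Let $w$ be the representative of $L_p^{-1}f$ normalized on $2Q$. Then
\[
\|\nabla^jw\|_{L^p(2Q)}+\|\nabla^\varpi w\|_{L^q(2Q)}\le C\|Lu\|_{Y^{-m,p}(\theta Q)}.
\]
It is therefore enough to prove the theorem for $u-w\in W^{m,\min(p,\mu)}(\theta Q)$. In other words, we may assume that $Lu=0$ in $\theta Q$.

Lemma~\ref{lem:change} now shows that $u\in W^{m,2}_\loc(\theta Q)$. Subtract from $u$ a polynomial of degree less than $\varpi$ so that $\int_{S_1}\partial^\gamma u=0$ for all $|\gamma|<\varpi$. Since $\varpi\le\min(j,\mathfrak b)$, this does not change $Lu$, $\nabla^ju$ or $\nabla^\varpi u$.

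Choose a real $\chi\in C_c^\infty(\theta Q)$ with $\chi=1$ on $Q$ and $\supp\nabla\chi\subset S_{1/2}$, and a real $\eta\in C_c^\infty(S_1)$ with $\eta=1$ on $S_{1/2}$, both with $C^m$ norm at most $C\rho^{-m}$. By Lemma~\ref{lem:change} with $s=2$ and Lemma~\ref{lem:cacc},
\[
\|\nabla^ju\|_{L^p(Q)}\le C\rho^{-2m}\|u\|_{W^{m,2}(S_1)}\le C\rho^{-\kappa}\|\nabla^\varpi u\|_{L^q(\theta Q\setminus Q)}.\qedhere
\]
\end{proof}

\section{The fundamental solution}\label{sec:fund}

\subsection{A Hilbert--Schmidt estimate}

Let $Q$ be a unit cube. By a \emph{solution in $2Q$} we mean a function $u$ that lies in $W^{m,\mu}(2Q)$ for some $\mu\in I$ and satisfies $Lu=0$ there. For such $u$, Theorem~\ref{thm:meyers} with $\varpi=0$ and $q=2$ gives
\begin{equation}\label{eq:interior}
\|u\|_{W^{m,s}(aQ)}\le C(b-a)^{-\kappa}\|u\|_{L^2(bQ)},\qquad s\in I,\quad1\le a<b\le2.
\end{equation}

\begin{lemma}\label{lem:HS}
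Let $\mathcal H$ be a Hilbert space with orthonormal basis $(e_i)$. Let $U:\mathcal H\to L^2(2Q)$ be a bounded linear operator whose values are solutions in $2Q$. Then
\[
\sum_i\|Ue_i\|_{L^2(\frac32Q)}^2\le C\|U\|^2 .
\]
\end{lemma}

\begin{proof}
Put $Q_l=(\frac32+\frac l{2d})Q$ for $0\le l\le d$, and let $U_0f$ be the restriction of $Uf$ to $Q_0$. Given an integer $k\ge1$, divide each of $Q_0,\dots,Q_{d-1}$ into $k^d$ congruent cubes. The vectors $f$ for which $u=Uf$ has mean zero on all of these small cubes form a closed subspace of codimension at most $dNk^d$. For such $f$, Poincar\'e's inequality on the small cubes and \eqref{eq:interior} give
\[
\|u\|_{L^2(Q_l)}\le\frac Ck\|\nabla u\|_{L^2(Q_l)}\le\frac Ck\|u\|_{L^2(Q_{l+1})},\qquad0\le l<d.
\]
Hence $U_0$ has norm at most $Ck^{-d}\|U\|$ on this subspace. Thus $U_0$ lies within $Ck^{-d}\|U\|$ of an operator of rank at most $dNk^d$. As $k$ is arbitrary, $U_0$ is compact and its $i$th singular value is at most $C\|U\|/i$. The sum to be estimated is the sum of the squares of these singular values.
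\end{proof}

\subsection{The mixed derivatives}

Say that $p\in I$ \emph{suits} $(\alpha,\beta)$ if
\[
m-d/p<|\alpha|\le m\qquad\text{and}\qquad m-d/p'<|\beta|\le m.
\]
By \eqref{eq:integer}, a pair is admissible exactly when some $p\in I$ suits it. Fix such a pair and put $\sigma=2m-|\alpha|-|\beta|$.

The exponent $p^\beta$ is conjugate to $(p')_\beta$. So if $|\beta|>m-d/p'$, then $F\mapsto(-\partial)^\beta F$ is bounded from $L^{p^\beta}$ to $Y^{-m,p}$. The function $u=L_p^{-1}((-\partial)^\beta F)$ is the unique solution of the equation in Theorem~\ref{thm:fund}(c). If $p$ suits $(\alpha,\beta)$, we obtain a bounded operator
\[
T:L^{p^\beta}\to L^{p_\alpha},\qquad TF=\partial^\alpha L_p^{-1}\bigl((-\partial)^\beta F\bigr),
\]
and
\begin{equation}\label{eq:T}
\langle TF,H\rangle=[(-\partial)^\beta F,(-\partial)^\alpha H]\qquad\text{for }F,H\in\D.
\end{equation}
Thus the action of $T$ on $\D$ does not depend on~$p$. By \eqref{eq:adjoint}, its adjoint is the corresponding operator for $L^*$ and $(\beta,\alpha)$.

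\begin{lemma}\label{lem:kernel}
There is a function $K=K_{\alpha\beta}$ satisfying \textup{(a)} and \textup{(b)} of Theorem~\ref{thm:fund} such that, whenever $Q$ and $\Gamma$ are as in \textup{(a)} and $F\in C_c^\infty(\Gamma)$,
\begin{equation}\label{eq:local}
TF(X)=\int_\Gamma K(X,Y)F(Y)\,dY\qquad\text{for almost every }X\in Q.
\end{equation}
\end{lemma}

\begin{proof}
We first construct $K$ on one product $Q\times\Gamma$. Rescaling by $r$ multiplies the kernel by $r^{\sigma-d}$, so we may take $r=1$. There is a $p$ that suits $(\alpha,\beta)$ and has $p^\beta\le2$. Indeed, if $|\beta|>m-d/2$, take $p<2$; if $|\beta|=m-d/2$, take $p>2$ and note that $1/p^\beta=1/p+1/2$.

For $F\in L^2(\Gamma)\subset L^{p^\beta}(\Gamma)$, extended by zero, let $UF$ be the representative of $L_p^{-1}((-\partial)^\beta F)$ normalized on $2Q$. Since $2Q\cap\Gamma=\emptyset$, it is a solution in $2Q$. By \eqref{eq:normal}, $U:L^2(\Gamma)\to L^2(2Q)$ has norm at most~$C$. Let $(e_i)$ be an orthonormal basis of $L^2(\Gamma;\CC^N)$, let $u_i=Ue_i$, and set
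\[
K(X,Y)=\sum_i\partial^\alpha u_i(X)\,e_i(Y)^*.
\]

To see that this series converges, let $k(X,Y)=\sum_{i\in\mathcal I}u_i(X)e_i(Y)^*$ for a finite set $\mathcal I$. For almost every $Y$, the columns of $k(\,\cdot\,,Y)$ are solutions in $2Q$. Let $t=2$, or let $t=s_\alpha$ for some $s\in I$ with $|\alpha|>m-d/s$. By Sobolev's inequality, \eqref{eq:interior} and orthonormality,
\[
\int_\Gamma\|\partial_X^\alpha k(\,\cdot\,,Y)\|_{L^t(Q)}^2\,dY
\le C\int_\Gamma\|k(\,\cdot\,,Y)\|_{L^2(\frac32Q)}^2\,dY
=C\sum_{i\in\mathcal I}\|u_i\|_{L^2(\frac32Q)}^2 .
\]
By Lemma~\ref{lem:HS}, the series converges in $L^2(\Gamma;L^t(Q))$ and its sum has norm at most~$C$. In view of \eqref{eq:integer}, this proves both \eqref{eq:L2} and \eqref{eq:mixed}. Formula \eqref{eq:local} holds for each $F=e_i$, and hence for all $F\in L^2(\Gamma)$.

Formula \eqref{eq:local} determines $K$ almost everywhere. The kernels built on different products therefore agree on overlaps, and they define one function off the diagonal. Statement (b) follows by taking adjoints.
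\end{proof}

\subsection{The representation formula}

We now prove \eqref{eq:rep}. Let $p$ suit $(\alpha,\beta)$, and let $F\in L^{p^\beta}$ have compact support. In this subsection all cubes have sides parallel to the axes. For cubes $Q$ and $\Gamma$ of side length $r$, put
\[
\omega(\Gamma)=r^{m-|\alpha|+d/p'}\|F\|_{L^{p^\beta}(\Gamma)}=r^\sigma|\Gamma|^{1-1/p^\beta}\|F\|_{L^{p^\beta}(\Gamma)}.
\]
H\"older's inequality and the boundedness of $T$ give
\begin{equation}\label{eq:near}
\int_Q|T(\one_\Gamma F)|\le C\omega(\Gamma).
\end{equation}
Call $Q$ and $\Gamma$ \emph{separated} if $2Q\cap\Gamma=\emptyset$; this relation is symmetric. In that case, (b) and the bound \eqref{eq:mixed} for $L^*$, $(\beta,\alpha)$ and $p'$ give
\[
\int_Q\|K(X,\,\cdot\,)\|_{L^{(p')_\beta}(\Gamma)}^2\,dX\le Cr^{2m-d+2d/p'-2|\alpha|}.
\]
So by H\"older's inequality in $Y$ and then in $X$,
\begin{equation}\label{eq:far}
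\int_Q\int_\Gamma|K(X,Y)|\,|F(Y)|\,dY\,dX\le C\omega(\Gamma).
\end{equation}
By \eqref{eq:near}, \eqref{eq:far} and density, \eqref{eq:local} extends to all functions in $L^{p^\beta}(\Gamma)$.

Every point outside $\supp F$ lies in a cube $Q$ so small that $\supp F$ is covered, up to a null set, by finitely many disjoint cubes separated from~$Q$. Summing over these cubes proves \eqref{eq:rep} for almost every $X\notin\supp F$.

Now suppose that $\sigma>0$, and let $R$ be any cube containing $\supp F$. Call two dyadic subcubes of $R$ of the same generation \emph{neighbors} if their closures meet. Let $\mathcal N_k$ be the set of pairs $(Q,\Gamma)$ of neighbors of generation~$k$. Let $\mathcal W_k$ be the set of pairs of generation $k$ that are not neighbors, although their parents are; these pairs are separated. The products $Q\times\Gamma$ coming from $\mathcal W_1\cup\dots\cup\mathcal W_k\cup\mathcal N_k$ partition $R\times R$ up to a null set. Each $\Gamma$ is paired with at most $6^d$ cubes $Q$ in $\mathcal W_k\cup\mathcal N_k$, so H\"older's inequality for sums gives
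\[
\sum_{(Q,\Gamma)\in\mathcal W_k\cup\mathcal N_k}\omega(\Gamma)\le C_R\,2^{-k\sigma}\|F\|_{p^\beta}.
\]
Summing \eqref{eq:far} over all the $\mathcal W_k$, we find that $K(X,Y)F(Y)$ is absolutely integrable on $R\times R$. Moreover, almost everywhere on $R$,
\[
TF-\sum_{i=1}^k\sum_{(Q,\Gamma)\in\mathcal W_i}\one_Q\int_\Gamma K(\,\cdot\,,Y)F(Y)\,dY=\sum_{(Q,\Gamma)\in\mathcal N_k}\one_Q\,T(\one_\Gamma F).
\]
By \eqref{eq:near}, the right side tends to zero in $L^1(R)$ as $k\to\infty$. Thus \eqref{eq:rep} holds almost everywhere in $R$, and hence in $\R^d$. This proves (c).

\subsection{The function $E^L$}

It remains to realize the kernels $K_{\alpha\beta}$ as derivatives of one function. It is enough to find $E^L\in L^1_\loc(\R^d\times\R^d)$ such that
\begin{equation}\label{eq:goal}
\iint E^L(X,Y)f(Y)\cdot\overline{g(X)}\,dY\,dX=[f,g]
\end{equation}
whenever $f=(-\partial)^\beta F$ and $g=(-\partial)^\alpha H$ with $F,H\in\D$ and $(\alpha,\beta)$ admissible. Indeed, \eqref{eq:T} and \eqref{eq:local} then show that $\partial_X^\alpha\partial_Y^\beta E^L=K_{\alpha\beta}$ on every separated product $Q\times\Gamma$, because tensor products of test functions span a dense subspace of $C_c^\infty(Q\times\Gamma)$.

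If $2m<d$, then $(0,0)$ is admissible and we take $E^L=K_{00}$. By the previous subsection, this function is locally integrable and satisfies \eqref{eq:goal} for all $f,g\in\D$.

Suppose that $2m\ge d$, and fix $p\in I$ with $p>2$. Then $m>d/p$. For $|\gamma|\le m-d/2$, choose real functions $\phi_\gamma\in C_c^\infty(\R^d)$ that are biorthogonal to the monomials $X^\gamma$ of these degrees. For compactly supported $f\in L^2$, put
\[
P_+f=f-\sum_{|\gamma|\le m-d/2}\phi_\gamma\int X^\gamma f,\qquad
P_-f=f-\sum_{|\gamma|<m-d/2}\phi_\gamma\int X^\gamma f.
\]
Then $P_-P_+=P_+$, and $P_+=P_-$ if $d$ is odd. By \eqref{eq:integer}, $P_-f$ is orthogonal to the polynomials of degree at most $m-d/p'$, and $P_+f$ to those of degree at most $m-d/p$. So \eqref{eq:normal} shows that $P_-f\in Y^{-m,p}$ and $P_+f\in Y^{-m,p}\cap Y^{-m,p'}$. If $f$ and the $\phi_\gamma$ are supported in a cube $R$, these norms are at most $C_R\|f\|_2$, where $C_R$ may now depend on the $\phi_\gamma$ as well. We may therefore define
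\[
\mathcal E(f,g)=[P_-f,P_+g]+[P_+f,P_-g]-[P_+f,P_+g],\qquad f,g\in\D.
\]
If $f$ and $g$ are as in \eqref{eq:goal}, then both are fixed by $P_-$, and at least one is fixed by $P_+$. Two of the three terms cancel, leaving $\mathcal E(f,g)=[f,g]$.

We finish by showing that each term of $\mathcal E$ has a kernel in $L^2_\loc$. The first term is $\langle Gf,g\rangle$, where
\[
Gf=u-\sum_{|\gamma|\le m-d/2}X^\gamma\int u\,\phi_\gamma
\]
and $u$ is any representative of $L_p^{-1}P_-f$. Let $R$ be a cube containing the supports of the $\phi_\gamma$. By \eqref{eq:normal} and Morrey's inequality, $G$ is bounded from $L^2(R)$ to $C(\overline R)$. Bessel's inequality gives $\sum_i|Ge_i(X)|^2\le C_R$ for every $X\in R$ and every orthonormal basis $(e_i)$ of $L^2(R)$. So $G$ is Hilbert--Schmidt on $L^2(R)$, and so is $GP_+$, which represents $[P_+f,P_+g]$. By \eqref{eq:adjoint}, the second term is represented by the adjoint of the operator $G$ associated with~$L^*$. Hence $\mathcal E$ has a kernel in $L^2(R\times R)$ for every such~$R$. These kernels agree on overlaps and define the required function~$E^L$.

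\subsection{Uniqueness}

Suppose that $\widetilde E$ has the same properties as $E^L$, with derivatives $\widetilde K_{\alpha\beta}$. Given an admissible pair, choose $p$ that suits it. The function $u$ in (c) is unique by Lemma~\ref{lem:invert}, so $\widetilde K_{\alpha\beta}$ satisfies \eqref{eq:local}. Hence $\widetilde K_{\alpha\beta}=K_{\alpha\beta}$ almost everywhere. This proves (d) and completes the proof of Theorem~\ref{thm:fund}.\qed

\end{document}
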